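# Local Renormalized Hamiltonians at All Scales for Classical Lattice Models with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational Monte Carlo renormalization of disordered spin systems relies on three properties that have been assumed or observed numerically: the renormalized Hamiltonian is short ranged, its random couplings have short-range correlations, and the biased simulation relaxes in a time independent of the lattice size. We construct a coarse-graining map, adapted locally to the disorder, for which all three are theorems. They hold in any dimension, at any temperature and for every block size $b$. The renormalized spins retain the long-distance correlations, and their number of states is controlled by a local domain-wall stiffness. In two dimensions this number is bounded independently of $b$ for Ising ferromagnets with couplings up to the pure critical value and arbitrary fields. For the self-dual random-bond model at any disorder strength, and for the random field model at any temperature, $O(\ln b)$ bits per renormalized spin suffice.

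---

The large-scale behavior of a disordered magnet is encoded in the way its distribution of Hamiltonians changes under the renormalization group (RG). This description is useful only if the renormalized Hamiltonians remain local. That cannot be taken for granted, because standard block-spin maps can produce measures that have no summable Hamiltonian [1]. Disorder adds the difficulty that rare regions may be ordered when the bulk is not.

Wu and Car [2] computed the flow of the coupling distribution with the Variational Monte Carlo Renormalization Group (VMCRG) [3]. They kept a few renormalized couplings, assumed that the correlations among these are short ranged, and observed numerically that the biased relaxation time is insensitive to the lattice size.

Rigorous support for such statements has been limited. Haller and Kennedy [4] proved locality for one step of two particular maps near the pure critical point. Results at large block size require strong mixing, which excludes criticality [5], and a recent account lists the existence of the RG map at a continuous transition as open [6]. Lenggenhager *et al.* [7] showed that a map retaining *all* the mutual information between a block and its environment preserves locality and suppresses correlations of the renormalized disorder. They note that such a map need not exist with a given set of block variables. For weak random bonds, recent preprints [8] control a scale transformation at all scales. It acts on small perturbations of the pure critical measure and keeps the microscopic spins.

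Here we construct a map that eliminates the microscopic spins and has the three properties used in Ref. [2], without a mixing hypothesis or a restriction to weak disorder. Once its renormalized spins are fixed, the remaining degrees of freedom form a high-temperature system, even at criticality. The price is that a renormalized spin has more than two states.

We bound the number of states for the two-dimensional dilute Ising model (DIM) and random field Ising model (RFIM), including the parameters simulated in Ref. [2]. Retaining the surface of a block would cost of order $b$ bits, whereas we need $O(\ln b)$. At the pure critical coupling, with or without random fields, we need $O(1)$. To our knowledge, no earlier block-spin map was shown to have a bounded number of states and a uniformly local Hamiltonian at all scales at the critical point. Proofs not given in the text are in the Supplementary Material (SM).

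Consider Ising spins on a periodic $d$-dimensional lattice of side $L$. The Hamiltonian $H_{\mathbf K}$ is a sum of spin products of range at most $b$, with arbitrary dimensionless couplings $\mathbf K$, and $\mu\propto e^{-H_{\mathbf K}}$. A coarse-graining kernel $T\ge0$ with $\sum_{\sigma'}T(\sigma'|\sigma)=1$ defines

$$e^{-H'(\sigma')}=\sum_\sigma T(\sigma'|\sigma)\,e^{-H_{\mathbf K}(\sigma)} .\tag{1}$$

VMCRG samples the biased weight $Te^{-H_{\mathbf K}-V(\sigma')}$ and minimizes the convex functional [2, 3]

$$\Omega[V]=\ln\frac{\sum_{\sigma'}e^{-H'-V}}{\sum_{\sigma'}e^{-H'}}+\sum_{\sigma'}p_t(\sigma')V(\sigma'),\tag{2}$$

where $p_t$ is uniform. The minimizer is $V=-H'$, up to a constant.

Divide the lattice into blocks $x$ of side $b$, with configurations $s_x$. All distances use the maximum norm. Let $N_x$ be the $3^d$ blocks within distance one of $x$, and let $s_{\rm out}$ be the configuration outside $N_x$. We define the *stiffness*

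$$m_x=\max\,\ln\frac{\mu(s_x\,|\,s_F,s_{\rm out})}{\mu(s_x\,|\,s_F,\tilde s_{\rm out})},\tag{3}$$

where the maximum runs over all sets $F\subset N_x\setminus\{x\}$ of frozen blocks and all configurations. It depends only on the couplings that touch $N_x$. In a ferromagnet it is controlled by the free energy of a domain wall surrounding $x$.

The $N'$ renormalized sites $z$ are cubes of $P^d$ blocks, each carrying a spin $\sigma'_z\in\{1,\dots,q_z\}$. Distances between them are in units of $Pb$. We write $M_z$ for the largest stiffness within distance $\rho$ of $z$, and $\|\cdot\|$ for the supremum norm.

**Theorem 1.** *For each $d$ there are integers $P$ and $\rho$ with the following property. Let $0<\delta\le1/24$ and $b\geq2$, let $L$ be a sufficiently large multiple of $Pb$, and let $\mathbf K$ be arbitrary. There is a kernel $T=\prod_zT_z$, covariant under translations by $Pb$, in which $T_z$ involves only $\sigma$, $\sigma'$ and $\mathbf K$ within distance $\rho$ of $z$, and for which (i)–(iv) hold. The constant $C$ and the increasing function $\mathcal F$ depend only on $d$ and $\delta$.*

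*(i) Up to a constant,*

$$H'=\sum_zh_z+\sum_X\Phi_X,\qquad \sum_{X\ni z}e^{|X|}\|\Phi_X\|\le\delta\quad\text{for all }z.\tag{4}$$

*Here $h_z$ involves only $\sigma'$ and $\mathbf K$ within distance $\rho$ of $z$. The sets $X$ are connected, and $\Phi_X$ involves only $\sigma'$ in $X$ and $\mathbf K$ within distance $\rho$ of $X$.*

*(ii) The kernel can be chosen in either of two versions:*

$$\text{(A)}\ \ \ln q_z\le C(M_z+\ln b),\qquad\text{(B)}\ \ q_z,\ \|h_z\|\le\mathcal F(M_z).\tag{5}$$

*(iii) Let $A$ and $B$ be functions of the spins in the cubes $z$ and $y$, and put $A'=\langle A|\sigma'\rangle$, $B'=\langle B|\sigma'\rangle$. Then*

$$|\langle AB\rangle_H-\langle A'B'\rangle_{H'}|\le Ce^{-|z-y|}\sqrt{\langle A^2\rangle_H\langle B^2\rangle_H}.\tag{6}$$

*Changing $\sigma'$ beyond distance $n\ge\rho$ from $z$ changes $A'$ by at most $Ce^{-n}\langle|A|\,|\,\sigma'\rangle$.*

*(iv) Let $V_n=-\sum_zh_z-\sum_{|X|\le n}\Phi_X$, with $0\le n\le\infty$. The ensemble biased by $V_n$ has a local block dynamics with relaxation time at most two sweeps. If the couplings are bounded, ordinary single-variable Metropolis dynamics also has a relaxation time, in sweeps, bounded independently of $L$ and of the sample.*

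The content lies in having these statements together. A kernel that forgets everything satisfies (i) and (ii) but not (iii), and one that keeps every spin violates (ii).

Two consequences are immediate. First, for independent microscopic couplings, terms of Eq. (4) more than $2\rho$ apart are exactly independent. The bound in Eq. (4) holds in every sample, so rare regions can enlarge $q_z$ and $h_z$ but cannot lengthen the interaction.

Second, truncation is controlled. The difference $\Omega[V]-\min\Omega$ is the relative entropy of $p_t$ with respect to the biased law of $\sigma'$. Since $\|H'+V_n\|\le N'\delta e^{-n}$ up to a constant, any ansatz containing $V_n$ reaches

$$\Omega-\min\Omega\le2N'\delta e^{-n}.\tag{7}$$

We now construct the kernel. Set $r_0=4$, $r_{t+1}=2(r_t+2\cdot3^d)$, $r=3r_d$ and $P=(d+1)r$. The *class* of a block $x$ is the smallest $t\in\{0,\dots,d\}$ such that no coordinate of $x$, modulo $P$, lies in $[tr,(t+1)r)$. Such a $t$ exists because there are $d$ coordinates and $d+1$ intervals.

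Class $t$ lies in a periodic array of cubes of side $dr$, at mutual distance greater than $r$. Its part in one cube is called a *cell*. We assign the cells periodically to renormalized sites, one of each class per site.

Order the blocks by decreasing class, and within a class by the residue of $x$ modulo 3. Tied blocks are at distance at least 3 and may be ordered arbitrarily. The *parents* $F_x$ of $x$ are its earlier neighbors. Define

$$Q_x(s_x|s_{F_x})=\mu(s_x\,|\,s_{F_x},s_{\rm out}=+).$$

The product $Q=\prod_xQ_x$ is a probability distribution with finite-range correlations. Let $D_x$ consist of $x$ and its descendants, all of which lie within distance $(d+1)3^d$ of $x$.

**Lemma 1.** *One has $e^{-H}={\rm const}\cdot Q\prod_xg_x$, where $g_x$ involves only blocks within distance 2 of $x$ and $|\ln g_x|\le2\sum_{y\in D_x}m_y$.*

Relative to $Q$, the interaction between blocks is therefore bounded by the stiffness and not by the surface area. The second lemma splits a local partition function into a short sum of products.

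**Lemma 2.** *Let $(u_i)_{i\in c}$ be independent finite-valued random variables and let $s$ range over a finite set $\mathcal S$. Let $G(s)=\mathbb E_u\prod_{j=1}^nf_j(u,s)$, where $|\ln f_j|\le M$ and $f_j$ involves only the $u_i$ with $i$ in a nonempty set $S_j\subset c$. For $0<\epsilon<1$ there is a sum with positive factors,*

$$\tilde G(s)=\sum_{k=1}^qp_k\prod_{i\in c}g_i^k(s),\qquad|\ln(G/\tilde G)|\le\epsilon,\tag{8}$$

*in which $g_i^k$ depends on $s$ only through the functions $f_j(\cdot,s)$ with $i\in S_j$. One can arrange either of the following.*

*(A) $q=\lceil2\epsilon^{-2}e^{4nM}\ln(4|\mathcal S|)\rceil$, $p_k=1/q$ and $|\ln g_i^k|\le nM$.*

*(B) $q$ is a function of $|c|,n,M,\epsilon$ only, and $|\ln p_k|$ and $|\ln g_i^k|$ are bounded in terms of these numbers.*

We eliminate the classes in the order $t=0,1,\dots,d$, as in block decimation [5], but introduce a label for each cell that stops the interaction from spreading. At stage $t$, fix the labels of the lower classes. The part of the weight still to be treated is $\prod_{{\rm class}(x)\ge t}Q_x$ times a product of factors $g_j$. Each factor has a fixed support of diameter at most $r_t$ in the remaining blocks. For $t=0$ this is Lemma 1.

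No factor touches two cells of class $t$, and no remaining block outside such a cell has a parent in it. For a cell $c$ of class $t$, define

$$G_c=\sum_{s_c}\prod_{x\in c}Q_x\prod_{j\text{ touching }c}g_j,\tag{9}$$

and let $W_c$ be the summand divided by $G_c$. It is a conditional probability for $s_c$.

To apply Lemma 2, let $u_x$ be a random table containing one independent sample of $Q_x$ for each configuration of the parents. Reading off $s_x=u_x(s_{F_x})$ in order generates $s_c$ with law $\prod_{x\in c}Q_x$. Each $g_j$ then becomes a function $f_j$ of the tables and of spins of higher class. A chain of parents within $c$ has at most $3^d$ blocks, so all the variables of $f_j$ lie in a set of diameter at most $r_t+2\cdot3^d$.

Apply Lemma 2 separately for each value of the earlier labels that appear in Eq. (9). Give the cell a label $\ell_c=k$ with probability

$$T_c(k)=p_k\prod_{i\in c}g_i^k\Big/\tilde G_c .\tag{10}$$

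The summand of Eq. (9), multiplied by $T_c(k)$, equals

$$W_c\,e^{R_c}\,p_k\prod_{i\in c}g_i^k,\qquad R_c=\ln(G_c/\tilde G_c),\quad|R_c|\le\epsilon.$$

We set $W_ce^{R_c}p_k$ aside and pass the $g_i^k$ to the next stage. The support of $g_i^k$ lies within $r_t+2\cdot3^d$ of $i$, so its diameter is at most $r_{t+1}$. This closes the induction.

Let $\sigma'_z$ be the tuple of labels at $z$, and let $T=\prod_cT_c$. Summing over the labels from the highest class downward shows that $T$ is normalized. After the last stage, the $p_k$ and the surviving factors depend on labels only. Collecting them by site defines $e^{-h_z}$ and gives the exact identity

$$e^{-H}\,T={\rm const}\cdot\prod_cW_c\;\exp\Big(\sum_cR_c-\sum_zh_z\Big).\tag{11}$$

There are $d+1$ stages and the cells have bounded size. All dependence ranges, and the number of factors touching a cell, are therefore bounded in terms of $d$ alone. We take $\rho$ larger than these ranges. In version (A), $\ln|\mathcal S|=O(b^d)$ and the bound $M$ grows by a constant factor at each stage. In version (B), $b$ never enters. This proves (ii).

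For fixed $\sigma'$, the product $\prod_cW_c$ generates the spins in $d+1$ local steps. Represent each $W_c$ by an independent random table as above. Let $w_z$ collect the tables at $z$, and let $\nu$ be their product law. Then $\sigma$ is a local function of $(w,\sigma')$, and Eq. (11) is the image of the weight

$$\nu(w)\exp\Big(\sum_zR_z(w,\sigma')-\sum_zh_z(\sigma')\Big),\qquad|R_z|\le(d+1)\epsilon.\tag{12}$$

Here $R_z$ is the sum of the $R_c$ at $z$, and we enlarge $\rho$ to cover the ranges of $R_z$ and $\sigma$. For fixed $\sigma'$ this is a product measure with an arbitrarily weak finite-range interaction. A high-temperature expansion gives (i) and (iii) (SM 3).

We now turn to nearest-neighbor ferromagnets on the square lattice. Let $K_c$ be the pure critical coupling, and define the dual coupling $K^*$ by $\sinh2K\sinh2K^*=1$. The symbol $\mathbb P$ refers to the disorder.

**Theorem 2.** *The following bounds hold for all $b\ge2$ and $j\ge1$, with $C$ depending only on the parameters of the model.*

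*(a) Suppose the bonds are i.i.d. in a compact subset of $(0,\infty)$, and $K$ and $K^*$ have the same law. Then, for arbitrary fields, $\mathbb P(m_x>Cj\ln b)\le e^{-j}$. This remains true if any bonds are weakened.*

*(b) If $0\le K^{ij}\le K_c+\lambda/b$ for a fixed $\lambda\geq 0$, then $m_x\le C$ for arbitrary fields.*

*(c) For any uniform coupling $K>0$ and independent centered Gaussian fields of any strength $h_0>0$, one has $\mathbb P(m_x>Cj\ln b)\le e^{-j}$.*

The DIM of Ref. [2] has bonds $K_{\rm DI}$ and $K_{\rm DI}/2$ with equal probability. Its self-dual point, $\sinh2K_{\rm DI}\sinh K_{\rm DI}=1$, is the value $0.609377\ldots$ studied there. Part (a) and version (A) give renormalized spins of $O(\ln b)$ bits, with an exponential tail.

The proof of (a) establishes polynomial lower bounds on crossing probabilities in a typical sample, at any disorder strength. Earlier results we know of concern averaged correlations [9] or weak disorder, where sharper estimates are available [8].

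Part (b) covers the pure critical point, its scaling window, and the RFIM at $K\le K_c$. With version (B), the number of states and the norm of $H'$ are bounded uniformly in $b$. The entire family of renormalized Hamiltonians thus lies in a compact set, in the topology of termwise convergence, and its distributions have limit points as $b\to\infty$.

Criticality is not lost along the way. In the pure critical model, take $A$ and $B$ to be cube magnetizations normalized to unit variance. Equation (6) transfers their $|z-y|^{-1/4}$ decay to the renormalized model, uniformly in $b$.

Part (c) covers the 2D RFIM at lower temperatures, including the point $K=0.8$, $h_0=1$ of Ref. [2]. Theorem 1 also applies to the other two examples of that work, the Trotter approximation of the random transverse-field chain and the 3D RFIM. For them we have only the elementary surface-order bound on $m_x$, and we claim no gain in the number of states.

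Finally, we prove the statement on relaxation. The bias $V_n$ cancels the $h_z$ in Eq. (12). In the variables $\xi_z=(w_z,\sigma'_z)$, the biased ensemble is a product measure times $\exp\sum_YU_Y$, where the $U_Y$ are the $R_z$ and the $\Phi_X$ with $|X|\le n$. For small $\epsilon$,

$$\sum_{Y\ni z}|Y|\,\|U_Y\|\le\gamma=1/12 .$$

Choose $z$ at random, propose a fresh $\xi_z$ from the product measure, and accept it by the Metropolis rule. Couple two configurations that differ only at $z_0$ by using the same random numbers. If $z=z_0$, they merge with probability at least $1-2\gamma$. If $z\ne z_0$, their decisions differ with probability at most $4\sum_{Y\ni z,z_0}\|U_Y\|$, and these bounds sum to at most $4\gamma$.

The expected Hamming distance therefore contracts by $1-1/(2N')$ per step. By path coupling [10], the spectral gap is at least $1/(2N')$, and the total variation distance after $t$ sweeps is at most $N'e^{-t/2}$.

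The gap implies ${\rm Var}f\le4\sum_z\langle{\rm Var}(f|\xi_{\ne z})\rangle$. The variables $(\sigma,\sigma')$ outside the $\rho$-ball around $z$ are functions of $\xi_{\ne z}$, so conditioning on them alone can only increase each term. For bounded couplings, the conditional probabilities of $(\sigma,\sigma')$ inside the ball are bounded below in terms of $d$, $\delta$, $b$ and the coupling bound. Each term is then at most a constant times the Dirichlet form of the single-variable moves in that ball. Summing over $z$ proves (iv).

In conclusion, the locality and relaxation properties on which VMCRG relies can be guaranteed at all scales, at criticality and at finite disorder strength. The result has limits. It concerns an adapted kernel, which need not respect rotations or spin reversal, and it says nothing about the majority rule. The kernels for different $b$ are not iterates of one map, and we obtain neither a fixed-point theorem nor new exponents. The constants are far too large for direct use, so an economical version of Eq. (10) remains to be found.

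## Supplementary Material

### 1. Proof of Lemma 1

Let $\psi=-H-\ln Q$ and $D=D_x$. Blocks outside $D$ have no parents in $D$. Hence

$$\frac{\mu(s)}{Q(s)}=\frac{\mu(s_{D^c})}{\prod_{y\notin D}Q_y}\;\prod_{y\in D}\frac{\mu(s_y\,|\,s_{D^c},\text{ earlier blocks of }D)}{Q_y(s_y|s_{F_y})},$$

and the first factor does not depend on $s_D$.

Every later neighbor of $y\in D$ belongs to $D$. The neighbors of $y$ that are fixed in the numerator are therefore exactly $F_y$. The numerator is an average of $\mu(s_y|s_{F_y},s_{\rm out})$ over $s_{\rm out}$, so by Eq. (3) it is within a factor $e^{\pm m_y}$ of $Q_y$. Changing $s_x$ thus changes $\psi$ by at most $2\sum_{y\in D}m_y$.

Start from the all-plus configuration and insert the blocks of $s$ one at a time, in order. Let $\ln g_x$ be the increment of $\psi$ at block $x$. Every term of $\psi$ has diameter at most 2, so $g_x$ has the stated support and does not depend on how ties are ordered. The increments sum to $\psi(s)-\psi(+)$. ∎

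### 2. Proof of Lemma 2

All choices below are made by a fixed lexicographic rule. This makes the kernel measurable in $\mathbf K$ and translation covariant.

*Version (A).* We use the sampling argument of Newman [11]. Draw $q$ independent copies $u^k$ of $u$, and put $\tilde G=q^{-1}\sum_k\prod_jf_j(u^k,s)$. The summands lie in $[0,e^{nM}]$, and $G\ge e^{-nM}$. For each $s$, Hoeffding's inequality gives

$${\rm Prob}\big(|\tilde G/G-1|>\epsilon/2\big)\le2\exp(-q\epsilon^2e^{-4nM}/2)\le\frac1{2|\mathcal S|}.$$

Some list therefore works for all $s$ at once. Take $g_i^k=\prod_{j:\,\min S_j=i}f_j(u^k,s)$.

*Version (B).* We iterate the weak regularity decomposition of Frieze and Kannan [12]. Let $\mathcal A$ be a family of nonempty subsets of $c$, closed under taking nonempty subsets. For a collection $f=(f_S)_{S\in\mathcal A}$ of functions $f_S(u_S)\in[-1,1]$, put $I(f)=\mathbb E\prod_Sf_S$.

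**Claim.** *For each $\eta>0$ there are maps $\kappa_i(f)\in\{1,\dots,N\}$, with $N=N(|c|,\eta)$, and a function $\Gamma$, such that $\kappa_i$ depends only on $(f_S)_{S\ni i}$ and $|I(f)-\Gamma(\kappa(f))|\le\eta$.*

We use induction on $|\mathcal A|$, the empty family being trivial. Let $S$ be a maximal member.

If $S=\{i\}$, then $\mathbb Ef_S$ factors out of $I$. Let $\kappa_i$ record it to accuracy $\eta/2$, rounding toward zero, and treat the rest by induction with accuracy $\eta/2$.

If $|S|\ge2$, consider products $\chi=\prod_{i\in S}\chi_i(u_{S\setminus i})$ with $\chi_i=\pm1$. Start with the residual $e=f_S$. As long as some $\lambda=\mathbb E(e\chi)$ has $|\lambda|>\eta/3$, replace $e$ by $e-\lambda\chi$. Each step lowers $\mathbb Ee^2$ by $\lambda^2$. Padding with zero terms, we obtain

$$f_S=\sum_{a=1}^{a_*}\lambda_a\chi^a+e,\qquad a_*=\lceil9/\eta^2\rceil,\quad|\lambda_a|\le1,$$

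with $|\mathbb E(e\chi)|\le\eta/3$ for all $\chi$. By multilinearity, this bound extends to factors $\chi_i\in[-1,1]$.

Every other member of $\mathcal A$ omits some $i\in S$. Once the variables outside $S$ are fixed, the product of the other $f_{S'}$ is therefore such a $\chi$. It follows that

$$\Big|I(f)-\sum_a\lambda_aI(f^a)\Big|\le\eta/3,$$

where $f^a$ is the collection on $\mathcal A\setminus\{S\}$ obtained by multiplying each $f_{S\setminus i}$ by $\chi_i^a$.

The decomposition depends only on $f_S$, and only subsets of $S$ are modified. Hence $(f^a_{S'})_{S'\ni i}$ is determined by $(f_{S'})_{S'\ni i}$, for every $i$. Apply the induction hypothesis to each $f^a$ with accuracy $\eta/(3a_*)$. Let one $\kappa_i$ with $i\in S$ also record the $\lambda_a$, rounded toward zero to that accuracy. The total error is at most $\eta$, which proves the claim.

Now take $\mathcal A$ to be all nonempty subsets of $c$, with $f_S=\prod_{j:\,S_j=S}e^{-M}f_j(\cdot,s)$ and $\eta=\epsilon e^{-2nM}/4$. For $k\in\{1,\dots,N\}^c$, let $p_k$ be $e^{nM}\Gamma(k)$, truncated to $[e^{-nM},e^{nM}]$. Then $|p_{\kappa(s)}-G(s)|\le\epsilon e^{-nM}/4$.

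Put $g_i^k=\vartheta+\mathbf 1[\kappa_i(s)=k_i]$. Since $\sum_k\prod_ig_i^k=(1+N\vartheta)^{|c|}$,

$$0\le\tilde G(s)-p_{\kappa(s)}\le e^{nM}\big[(1+N\vartheta)^{|c|}-1\big].$$

Choose $\vartheta>0$ so that the right side equals $\epsilon e^{-nM}/4$. Then $|\tilde G/G-1|\le\epsilon/2$, which implies Eq. (8). ∎

### 3. Proof of Theorem 1(i) and (iii)

By Eq. (12), $H'=\sum_zh_z-\ln\mathbb E_\nu e^{\sum_zR_z}$ up to a constant. Expand $\prod_z[1+(e^{R_z}-1)]$ and join sites at distance at most $2\rho$. This gives a gas of connected polymers $\omega$, with activities bounded by $\zeta^{|\omega|}$, where $\zeta=e^{(d+1)\epsilon}-1$. Two polymers are incompatible if their distance is at most $2\rho$.

Let $\Delta=(4\rho+1)^d$. At most $(e\Delta)^k$ polymers of size $k$ contain a given site. For $\epsilon$ small in terms of $d$ and $\delta$,

$$\sum_{\omega'\text{ incompatible with }\omega}\zeta^{|\omega'|}e^{(\delta+\Delta)|\omega'|}\le|\omega|\,\Delta\sum_{k\ge1}\big(\Delta\zeta e^{2+\Delta}\big)^k\le\delta|\omega| .$$

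This is the Kotecký–Preiss condition [13]. It implies that the logarithm is an absolutely convergent sum over clusters of polymers. It also bounds by $\delta$ the sum, over clusters incompatible with $\{z\}$, of the majorized cluster weights times $\exp(\Delta\sum|\omega|)$.

Assign to each cluster the union $X$ of the $\rho$-balls around its sites. This set is connected and $|X|\le\Delta\sum|\omega|$. Collecting the clusters with the same $X$ gives Eq. (4).

The same expansion applies when $w$ is held fixed on a set $Y$. Given $\sigma'$, the density of $w_Y$ relative to $\nu$ is therefore proportional to $\exp(-\sum_X\Phi_X^Y)$. The terms $\Phi^Y_X$ depend on $w_{X\cap Y}$ and $\sigma'_X$, and they obey the bound in Eq. (4).

Let $Y=Y_1\cup Y_2$ be the union of the $\rho$-balls around $z$ and $y$, and suppose that the balls are disjoint. The terms meeting both have total norm at most $\tau=\Delta e^{2\rho-|z-y|}$. The joint law of $w_{Y_1}$ and $w_{Y_2}$ is thus within a factor $e^{\pm4\tau}$ of the product of its marginals, and

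$$|{\rm Cov}(A,B|\sigma')|\le(e^{4\tau}-1)\,\langle|A|\,|\,\sigma'\rangle\,\langle|B|\,|\,\sigma'\rangle .$$

Averaging over $\sigma'$ and using the Cauchy–Schwarz inequality gives Eq. (6). If the balls overlap, Cauchy–Schwarz alone suffices.

For the last assertion, take $Y=Y_1$. The terms that meet $Y_1$ and reach beyond distance $n$ from $z$ have total norm at most $\Delta e^{\rho-n}$. Changing $\sigma'$ there changes the density of $w_{Y_1}$ by a relative amount $O(e^{-n})$. ∎

### 4. Stiffness of ferromagnets and proof of Theorem 2(b)

We first reduce Eq. (3) to a domain-wall free energy. Closely related reductions and bounds appear in Refs. [8, 14].

Fix $F$ and $s_F$. Let $Z(a,a')$ be the partition function with $s_x=a$ and $s_{\rm out}=a'$. Log-supermodularity is preserved when spins are summed out [15]. Therefore

$$D(a,a')=\ln\frac{Z(a,a')Z(-,-)}{Z(a,-)Z(-,a')}$$

increases in both arguments and lies in $[0,D(+,+)]$. The conditional law of $a$ is proportional to $Z(a,-)e^{D(a,a')}$, so the logarithm in Eq. (3) is at most $2D(+,+)$.

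Contract the block $x$ to a single spin $\sigma_o$ and the exterior to a single spin $\sigma_e$. Then $D(+,+)=4J$, where $J\ge0$ is their effective coupling. With $\theta=\tanh J$,

$$m_x\le\max_{F,s_F}\,4\ln\frac2{1-\theta}.\tag{S1}$$

Add a field at $o$ that cancels its effective field. This leaves $J$ unchanged and gives $\langle\sigma_o\rangle=\pm\theta$ for $\sigma_e=\pm$.

Ding, Song and Sun [16, Theorem 1.1] proved that, in a finite ferromagnet with fields in $[-\infty,\infty]$, the difference of $\langle\sigma_o\rangle$ between plus and minus boundary conditions is largest when all fields vanish. Frozen spins are infinite fields. Hence $\theta$ is at most the zero-field correlation of $\sigma_o$ and $\sigma_e$, which is their connection probability in the Fortuin–Kasteleyn (FK) representation [17].

The dual of the annulus contains four $3b\times b$ rectangles whose lengthwise dual crossings together separate $o$ from $e$. The FKG inequality and comparison of boundary conditions give

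$$1-\theta\ge\prod_{\text{four rectangles}}\phi^*(\text{lengthwise crossing}),\tag{S2}$$

where $\phi^*$ is the free FK measure on the rectangle with couplings $K^*$. The right side does not involve the fields, and it increases when primal bonds are weakened.

Duminil-Copin, Garban and Pete [18] proved that FK-Ising crossing probabilities of rectangles of size $b$ and bounded aspect ratio are bounded below, for all boundary conditions, when the edge parameter is within $O(1/b)$ of its critical value. Together with Eqs. (S1) and (S2), this proves (b). ∎

### 5. Proof of Theorem 2(a)

The dual bonds have the same law as the primal ones. We may therefore work with zero-field, free-boundary correlations $\langle\cdot\rangle_G$ on subgraphs $G$ with at most $n=O(b^2)$ vertices. Let $K_->0$ be a lower bound on the bonds, and define

$$X(G;A,B)=-\ln\max_{a\in A,\,y\in B}\langle\sigma_a\sigma_y\rangle_G .$$

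Since $e^{-X}$ is a lower bound on the FK crossing probability, Eqs. (S1) and (S2) reduce (a) to

$$\mathbb P(X>Cj\ln b)\le e^{-j}\tag{S3}$$

for the two short sides of a $3b\times b$ rectangle. We may assume $b\ge4$, since $X$ is otherwise bounded.

We use three standard facts.

*Griffiths inequalities.* Correlations increase with the bonds, and $\langle\sigma_a\sigma_y\rangle\ge\langle\sigma_a\sigma_v\rangle\langle\sigma_v\sigma_y\rangle$.

*Simon–Lieb inequality* [19]. Suppose every path from $a$ to $y$ meets a vertex set $B$, and $G_1\subset G$ contains each such path up to its first visit to $B$. Then $\langle\sigma_a\sigma_y\rangle_G\le\sum_{v\in B}\langle\sigma_a\sigma_v\rangle_{G_1}$.

*Gluing.* Suppose connections in subgraphs $G_i\subset G$, with costs $X_i$, together force a connection from $A$ to $B$. The FKG inequality for the FK measure and a union bound over endpoints give $X(G;A,B)\le\sum_iX_i+2\ln n$.

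**Step 1: squares.** Take a grid with $k$ columns and $k+1$ rows. Attach its first column to one extra spin and its last column to another. This two-terminal graph is dual to its own rotation.

By Kramers–Wannier duality, the effective terminal couplings satisfy $\tanh J=e^{-2J^*}$, so one of them is at least $K_c$. They have the same law, and hence $\mathbb P(J\ge K_c)\ge1/2$.

Applying Simon–Lieb twice removes the two terminals. On the event $J\ge K_c$, it yields spins in the first and last columns with correlation at least $\tanh K_c/(k+1)^2$. Adding a column costs a factor $\tanh K_-$. Thus, for opposite sides of any square of side at most $b$,

$$\mathbb P(X\le x_0)\ge1/2,\qquad x_0=O(\ln b).\tag{S4}$$

**Step 2: exploring the disorder.** Fix $G$, a source set $A$ and a level $u>0$. For a set $E$ of revealed bonds, put $w_E(v)=\max_{a\in A}\langle\sigma_a\sigma_v\rangle_E$. Starting from $E=\emptyset$, reveal bonds one at a time, as long as some vertex with $w_E\ge e^{-u}$ has an unrevealed bond.

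At the end, let $U=\{v:w_E(v)\ge e^{-u}\}$, and let $V$ consist of $U$ and its neighbors. Then $E$ is the set of bonds touching $U$. Given the exploration, the other bonds are independent and have their original law. The following properties hold.

(E1) On $V$ one has $w_E\ge e^{-u}\tanh K_-$, by the Griffiths inequalities.

(E2) If $y\notin U$ and $a\in A$, then $\langle\sigma_a\sigma_y\rangle_G\le ne^{-u}$. This is Simon–Lieb with $B=V\setminus U$ and $G_1=E$.

(E3) Let $\hat G\supset G$, and let $B\supset V$ be a set, determined by the exploration, that meets every path from $A_1$ to $A_2$ in $\hat G$. Let $\hat G_B$ be $\hat G$ without the bonds that have both ends in $B$. Then

$$\mathbb P\big(X(\hat G_B;A_1,B)\le x+\ln n\,\big|\,\text{exploration}\big)\ge\mathbb P\big(X(\hat G;A_1,A_2)\le x\big).$$

To see (E3), note that $\hat G_B$ contains no revealed bond. We may therefore replace the revealed bonds by fresh copies and apply Simon–Lieb from $A_1$ in the resulting environment.

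**Step 3: reflection.** We adapt the Russo–Seymour–Welsh reflection argument, in the form given by Bollobás and Riordan [20], with $V$ in place of the leftmost crossing.

Let $k=\lfloor b/4\rfloor$, $S=[0,2k]^2$, $R=[0,4k]^2$ and $I=[0,k]\times\{0\}$. By Eq. (S4) and symmetry, $X(S;I,\text{top})\le x_0$ with probability at least $1/4$. Explore $S$ from $I$ at level $u=x_0+\ln n+1$. By (E2), $U$ reaches the top of $S$ with probability at least $1/4$.

Condition on any such outcome. Then $V$ contains a path from $I$ to the horizontal midline of $R$. Let $\bar V$ be the mirror image of $V$ in that line. The set $B=V\cup\bar V$ meets every path between the left and right sides of $R$.

By (E3) and Eq. (S4), $X(R_B;\text{right},B)\le x_0+\ln n$ with conditional probability at least $1/2$. The graph $R_B$ and the law of its bonds are mirror symmetric. The same bound with $V$ in place of $B$ therefore has conditional probability at least $1/4$. Using (E1) and the Griffiths inequalities, we find that

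$$X(R;I,\text{right})=O(\ln b)\quad\text{with probability at least }1/16 .$$

**Step 4: long rectangles.** Reflect this event in the vertical line through $(k,0)$. The reflected connection joins $[k,2k]\times\{0\}$ to the left side of $[-2k,4k]\times[0,4k]$. The endpoints of the two connections interlace on the boundary of this rectangle, so the paths intersect.

Events of the form $X\le x$ increase with the bonds. By the Harris inequality and gluing, a $6k\times4k$ rectangle has lengthwise cost $O(\ln b)$ with probability at least $2^{-8}$.

Since $3b\le21k$, nine such rectangles, with successive shifts of at most $2k$, cover the length $3b$ exactly. Join them by vertical crossings of squares in their overlaps. For the $3b\times b$ rectangle we obtain $\mathbb P(X\le x_1)\ge p_0$, with $x_1=O(\ln b)$ and an absolute constant $p_0>0$.

**Step 5: the tail.** Explore this rectangle from its left side at level $u$. If $U$ meets the right side, then $X\le u$. Otherwise $X\ge u-\ln n$ by (E2).

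In the latter case apply (E3) with $B=V$, starting from the right side, and then (E1). With conditional probability at least $p_0$, we have $X\le u+x_2$, where $x_2=x_1+\ln n-\ln\tanh K_-$. Hence

$$\mathbb P(X>u+x_2)\le(1-p_0)\,\mathbb P(X\ge u-\ln n).$$

Iterating in steps of $x_2+\ln n+1=O(\ln b)$ proves Eq. (S3). ∎

### 6. Proof of Theorem 2(c)

Let $\delta_v(k)$ be half the difference of $\langle\sigma_v\rangle$ between plus and minus boundary conditions on the box of radius $k$ around $v$. For the 2D RFIM with Gaussian fields, at any temperature and field strength, $\mathbb E\,\delta_v(k)\le Ce^{-ck}$ with $c>0$ [21].

In the contracted model of SM 4, $\theta$ is the total variation distance between the laws of $\sigma_o$ for $\sigma_e=\pm$. Let $W$ be the square circuit of sites at distance $\lfloor b/2\rfloor$ from the block $x$. By the Markov property, $\theta$ is at most the distance between the two laws of $\sigma_W$.

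Split the unfrozen sites of $W$ into two sets. The set $W_2$ contains those whose box of radius $k+1$ lies inside their own block, and $W_1$ contains the others. Then $|W_1|\le Ck$.

A monotone coupling shows that the two laws on $W_2$ are at distance at most $\sum_{v\in W}\delta_v(k)$. Given $\sigma_{W_2}$, the two laws on $W_1$ are mixtures over boundary conditions on at most $4|W_1|$ bonds, so their ratio is at least $e^{-16K|W_1|}$. Uniformly in $F$ and $s_F$,

$$1-\theta\ge\Big(1-\sum_{v\in W}\delta_v(k)\Big)e^{-16K|W_1|}.$$

Take $k=\lceil C'j\ln b\rceil$ with $C'$ large. Since $|W|=O(b)$, Markov's inequality shows that the sum exceeds $1/2$ with probability at most $e^{-j}$. Equation (S1) then gives (c). ∎

## References

[1] R. B. Griffiths and P. A. Pearce, Phys. Rev. Lett. **41**, 917 (1978); A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. **72**, 879 (1993).

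[2] Y. Wu and R. Car, arXiv:1810.09579.

[3] Y. Wu and R. Car, Phys. Rev. Lett. **119**, 220602 (2017). The functional is due to O. Valsson and M. Parrinello, Phys. Rev. Lett. **113**, 090601 (2014).

[4] K. Haller and T. Kennedy, J. Stat. Phys. **85**, 607 (1996).

[5] E. Olivieri and P. Picco, J. Stat. Phys. **59**, 221 (1990); L. Bertini, E. N. M. Cirillo and E. Olivieri, arXiv:cond-mat/9905434 and arXiv:1110.5799.

[6] F. Arz, arXiv:2609.18356. For flows away from criticality see also arXiv:2608.18862.

[7] P. M. Lenggenhager, D. E. Gökmen, Z. Ringel, S. D. Huber and M. Koch-Janusz, Phys. Rev. X **10**, 011037 (2020).

[8] OpenAI, *Quenched SLE₃ Universality for the Weak Random-Bond Ising Model* and *Quenched SLE Universality for Weakly Disordered FK–Ising Interfaces*, preprints, github.com/openai/math (October 2026).

[9] L. Chayes and K. Shtengel, Commun. Math. Phys. **204**, 353 (1999).

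[10] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017), Chaps. 13 and 14. Path coupling is due to R. Bubley and M. Dyer (1997).

[11] I. Newman, Inf. Process. Lett. **39**, 67 (1991).

[12] A. Frieze and R. Kannan, Combinatorica **19**, 175 (1999).

[13] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[14] M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019); J. Ding, F. Huang and A. Xia, *A phase transition and critical phenomenon for the two-dimensional random field Ising model* (2023).

[15] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[16] J. Ding, J. Song and R. Sun, arXiv:2107.09243.

[17] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[18] H. Duminil-Copin, C. Garban and G. Pete, arXiv:1111.0144, Theorem 1.3. The critical case is due to H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

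[19] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980).

[20] B. Bollobás and O. Riordan, Bull. London Math. Soc. **38**, 470 (2006).

[21] J. Ding and J. Xia, Invent. Math. **224**, 999 (2021); M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. **180**, 304 (2020).
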